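# Instance-Optimal Heteroskedastic Mean Estimation without Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the common mean of $n$ independent Gaussian observations with unknown and arbitrary variances. Han, Shetty and Shkrob recently bounded the error of an empirical Bayes estimator by the Hellinger modulus of continuity at radius $\mathrm{polylog}/n$, where the logarithm involves both $n$ and the range of the variances. We give a tuning-free, polynomial-time estimator that is at least as accurate as the best estimator that knows the distribution of the variances and has $cn$ i.i.d. samples. Here $c$ is a universal constant, and the guarantee holds at every failure probability $\delta\in[e^{-cn},1/4]$. The error is also at most the modulus at radius $O(\log(n/\delta)/n)$, and we show that this $\log n$ cannot be improved. We further prove the conjectured Le Cam lower bound for the compound model, and we determine the subset-of-signals minimax rate up to constants. All results come from one multiscale quantity that controls both the upper and the lower bounds.

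## 1 Introduction

When measurements of one quantity come from sources of unequal and unrecorded precision, an estimator must decide from the data which measurements to trust. In the basic model for this problem, one observes independent $X_i\sim\mathcal N(\mu,\sigma_i^2)$, $i\in[n]$, with unknown $\sigma_i>0$, and estimates $\mu$.

Let $G_n=\frac1n\sum_i\delta_{\sigma_i}$, let $\varphi_\sigma$ be the density of $\mathcal N(0,\sigma^2)$, and let $f_{\mu,G}(x)=\mathbb E_{\sigma\sim G}\,\varphi_\sigma(x-\mu)$. With $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, the Hellinger modulus of continuity is
$$\omega_G(t)=\sup\{D\ge0:\ H^2(f_{0,G},f_{D,G})\le t\}.$$
Han, Shetty and Shkrob [HSS26] study the profile maximum likelihood estimator over scale mixtures supported on a given interval $[\sigma_{\min},\sigma_{\max}]$ that contains every $\sigma_i$. Writing $V=n\sigma_{\max}/\sigma_{\min}$, they prove that with probability $1-\delta$,
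$$|\hat\mu^{\rm EB}-\mu|\le C\,\omega_{G_n}\Big(\frac{C(\log^6V\,\log\log V+\log(1/\delta))}{n}\Big).\tag{1}$$
The modulus stands in for the error of an oracle that knows $G_n$. The bound (1) leaves a gap to that oracle which grows with $n$ and with the range of the variances. This suggests the following question.

> How much accuracy is lost by not knowing the distribution of the variances?

We show that the loss is at most a constant factor in the sample size. Our estimator $\hat\mu$, defined in Section 3.1, is a bisection driven by a multiscale test, and it is different from the profile MLE. Its only input is the data.

Throughout, $c$ and $C$ are positive universal constants that may change from line to line. We write $x_+=\max\{x,0\}$ and set $0/0=0$.

### 1.1 Main results

Let $\mathcal R(G,m,\delta)$ be the infimum of the radii $r$ for which some estimator, knowing $G$ and given $m$ i.i.d. samples from $f_{\mu,G}$, has error at most $r$ with probability at least $1-\delta$ for every $\mu$.

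**Theorem 1.1.** *There is a universal $c>0$ such that for all $\mu$, all $\sigma_1,\dots,\sigma_n>0$ and all $\delta\in[e^{-cn},1/4]$, with probability at least $1-\delta$,*
$$|\hat\mu-\mu|\le\mathcal R(G_n,\lfloor cn\rfloor,\delta).$$

To discuss lower bounds in the compound model itself, let $\mathcal R_{\rm perm}(\sigma)$ be the corresponding radius at failure probability $1/4$ for estimators that know the multiset $\{\sigma_i\}$. The guarantee must hold for every $\mu$ and every ordering of the scales. The next theorem gives the optimal form of (1).

**Theorem 1.2.**

*(a) For all $\mu$, all $\sigma_1,\dots,\sigma_n>0$ and all $\delta\le1/4$, with probability at least $1-\delta$,*
$$|\hat\mu-\mu|\le\omega_{G_n}\Big(\frac{C\log(n/\delta)}{n}\Big).$$

*(b) For every large $n$ there are scales with $\omega_{G_n}(c\log n/n)\le2$, while $\mathcal R_{\rm perm}(\sigma)\ge n^{1/4}$ and $\mathcal R(G_n,n,1/4)\ge n^{1/4}$.*

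Part (b) shows that $\log n$ cannot be replaced by $o(\log n)$, even when $G_n$ is known. The modulus at radius $1/n$ can therefore underestimate the oracle's error by a polynomial factor, which is why Theorem 1.1 is stated in terms of the oracle itself.

It is conjectured in [HSS26] that Le Cam's modulus lower bound extends from i.i.d. samples to the compound model. We prove this with radius $c/n$, and we also compare $\hat\mu$ with the compound oracle.

**Theorem 1.3.**

*(a) For all scales, $\mathcal R_{\rm perm}(\sigma)\ge\omega_{G_n}(c/n)$.*

*(b) If $\sigma$ consists of $k\ge C$ copies of a list $\tau$, then $|\hat\mu-\mu|\le\mathcal R_{\rm perm}(\tau)$ with probability at least $1-e^{-ck}$.*

The constant in (a) cannot be arbitrary. If two scales equal $1$ and the others tend to infinity, the closest pair of observations has error $O(1)$, while $\omega_{G_n}(5/n)\to\infty$.

In the subset-of-signals problem [LY20], one only knows that at least $m$ of the scales are at most $1$. Let $\mathcal R_{\rm SoS}(n,m,\delta)$ be the minimax radius over this class. It was previously known up to polylogarithmic factors [LY20, CV24].

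**Theorem 1.4.** *Let $\delta\le1/8$ and $C\log(n/\delta)\le m\le n$. Put $L=\log(1/\delta)$ and $\zeta=\sqrt{nL^3}/m^2$. Then*
$$\mathcal R_{\rm SoS}(n,m,\delta)\asymp\rho:=\begin{cases}\zeta^{1/3}&\text{if }\zeta\le1,\\ \zeta\,\big(1+\frac{\log\zeta}{L}\big)&\text{if }\zeta>1,\end{cases}$$
*and $\hat\mu$ attains this rate.*

For fixed $\delta$, the rate is $(n/m^4)^{1/6}$ when $m\ge n^{1/4}$. Below that threshold it is $\frac{\sqrt n}{m^2}\log\frac{e\sqrt n}{m^2}$.

### 1.2 Outline of the proof

For $u>0$ define
$$N(u)=\#\{i:\sigma_i\le u\},\qquad K(u)=\sum_{i=1}^n\min\Big\{1,\frac u{\sigma_i}\Big\},\qquad I(u)=\frac{N(u)^2}{K(u)},$$
and write $N_l,K_l,I_l$ for their values at $u=2^l$. About $K(u)$ observations fall within distance $u$ of $\mu$, and about $N(u)$ of them form a bump of width $u$. So $I(u)$ is the squared signal-to-noise ratio of that bump. For integers $j\le J$ and $h\ge0$, let
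$$\mathcal I_h(j,J)=\sum_{l\ge j}\min\{1,4^{J-l}\}\,I_l\,\mathbf 1\{N_l\ge h\}.$$
This measures the information about a shift of size $2^J$ carried by widths of at least $2^j$. To use width $2^j$, one must search $2^{J-j}$ positions. The next three propositions show that the comparison of $\mathcal I_h(j,J)$ with $J-j+\log(1/\delta)$ decides whether accuracy $2^J$ is attainable.

**Proposition 1.1.** *There is a universal $\kappa\ge8$ with the following property. Let $L\ge1$ and $n\ge\kappa L$, and let $J^*$ be the largest integer $J$ such that*
$$\mathcal I_{\kappa L}(j,J)<\kappa(L+J-j)\quad\text{for all }j\le J.\tag{2}$$
*Then $\mathbb P(|\hat\mu-\mu|>8\cdot2^{J^*})\le e^{-L}$.*

The level $J^*$ exists, because (2) holds as $J\to-\infty$ and fails once $2^J\ge\max_i\sigma_i$.

**Proposition 1.2.** *There is a universal $\varepsilon\in(0,1)$ with the following property. Let $L\ge\log4$, $\alpha\ge16L/n$ and $0\le h\le\varepsilon L/\alpha$. If $\alpha\,\mathcal I_h(j,J)\le\varepsilon(L+J-j)$ for all $j\le J$, then $\mathcal R(G_n,m,e^{-L})\ge2^J$ for every $m\le\alpha n/2$.*

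**Proposition 1.3.** *There is a universal $\varepsilon>0$ such that, if $\mathcal I_0(j,J)\le\varepsilon(1+J-j)$ for all $j\le J$, then $\mathcal R_{\rm perm}(\sigma)\ge2^J$.*

**Relating $\mathcal I$ to the Hellinger distance.** The following lemma is proved in Appendix D.

**Lemma 1.1.** *Let $\lambda=\sum_i\varphi_{\sigma_i}$.*

*(a) For every integer $J$,*
$$\frac n4H^2(f_{0,G_n},f_{2^J,G_n})\le\int_0^\infty\frac{(\lambda(y)-\lambda(y+2^J))^2}{\lambda(y)}\,dy\le C\sum_l\min\{1,4^{J-l}\}\frac{(N_l-N_{l-1})N_l}{K_l}.$$

*(b) If $2^{J+1}\le D<2^{J+2}$, then $nH^2(f_{0,G_n},f_{D,G_n})\ge c\max\{\sup_{l\le J}I_l,\ \mathcal I_0(J,J)\}$.*

**Elementary facts.** We have $N\le K\le n$, the function $K$ is nondecreasing, and $K(u)/u$ is nonincreasing. Hence $I(u)\le2I_l$ for $2^{l-1}<u\le2^l$. The definitions and the identity $(K(u)/u)'=-N(u)/u^2$ give
$$K_{l-1}\le\frac{K_l+N_l}2,\qquad\log\frac{K(u)/u}{K(v)/v}=\int_u^v\frac{N(w)}{K(w)}\frac{dw}w.\tag{3}$$
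For $s\ge0$ and $j\le J+s$,
$$\mathcal I_h(j,J+s)\le4^s\,\mathcal I_h(j\wedge J,J).\tag{4}$$
We also use $(N-b)/(K-b)\le N/K$ for $0\le b\le N$. It shows that deleting all scales $\sigma_i\le2^k$ does not increase any $I_l$.

## 2 Related work

**Heteroskedastic mean estimation.** Median, modal and trimming estimators for this problem are analyzed in [CDKL14, PJL22, DLLZ23, LY20]. Compton and Valiant [CV24] obtained the subset-of-signals rate up to logarithms by comparing the numbers of observations on the two sides of a candidate center. Our test builds on that idea. Compton and Schramm [CS26] aggregate such sign statistics over scales in a descent algorithm for regression. The closest instance-wise result in the compound model is (1).

**Adaptive location estimation.** For i.i.d. samples from a mixture of $k$ symmetric log-concave densities, Compton and Valiant [CV25] attain the modulus at radius $Ck\log(n/\delta)\log^2n/n$. For a *known* unimodal density, they attain radius $C\log(n/\delta)/n$. Wang and Gao [WG26] attain radius $C\log(1/\delta)/n$ for unknown symmetric log-concave or monotone-hazard-rate densities. By Theorem 1.2(b), no bound of that last form can hold for normal scale mixtures.

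Learning a score function from absolute residuals is classical in adaptive estimation (see [S75]). Scale-dependent penalties and local tests of monotonicity come from multiscale testing [DS01, DW08].

**Lower bounds and permutation mixtures.** We use the second moment method [IS03]. The competition between evidence and entropy along a path also appears in [ACHZ08]. Splitting a parameter-free background off each observation is the "blanket" or "clone" idea from shuffle privacy [BBGN19, FMT21]. Han and Niles-Weed [HN24] compare permutation mixtures with product measures. As explained in [HSS26], those comparisons do not yield Theorem 1.3(a).

## 3 Upper Bound: Proof of Proposition 1.1

### 3.1 The estimator

Fix a point $a$ and a level $J$. We build a score $W(a,J)$ whose sign indicates on which side of $a$ the mean lies.

**Fine scales.** If $\mu\le a$, every density decreases to the right of $a$. An increase in the counts there is therefore evidence that $\mu>a$.

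Let $A_l(\theta)=(\theta-2^{l+1},\theta]$. Let $k_l(\theta)$ be the number of observations in this interval, and let $d_l(\theta)$ be the number in its right half minus the number in its left half. Call $(j,\theta)$ *admissible* if
$$j<J,\qquad\theta\in2^{j-2}\mathbb Z\cap[a+2^J,\ a+5\cdot2^J],\qquad k_j(\theta)\ge2.$$
Set
$$F^+=0\vee\max_{(j,\theta)\text{ admissible}}\ \sum_{l=j}^{J-1}\Big(\frac{d_l(\theta)_+^2}{k_l(\theta)}-8\Big).$$
Let $F^-$ be the same statistic computed from $-a$ and $-X_1,\dots,-X_n$.

**Coarse scales.** Put $R_i=|X_i-a|$. Define the shells $S_{J+5}=[0,2^{J+5}]$ and $S_l=(2^{l-1},2^l]$ for $l>J+5$. For each shell, let

- $\bar k_l$ be the number of $R_i$ in $S_l$;
- $\bar d_l$ be the number in the inner half of $S_l$ minus the number in the outer half;
- $\bar s_l=\sum_{i:R_i\in S_l}\operatorname{sgn}(X_i-a)$.

Set
$$x_l=\frac{2^{J-l}(\bar d_l)_+}{\sqrt{\bar k_l}},\qquad T=\frac1{\|x\|_2}\sum_l x_l\frac{\bar s_l}{\sqrt{\bar k_l}},\qquad W(a,J)=F^+-F^-+T|T|.$$

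**Bisection.** Let $J_{\rm top}$ be the least integer with $2^{J_{\rm top}}\ge\max_iX_i-\min_iX_i$. Start from the largest $a\in2^{J_{\rm top}}\mathbb Z$ with $a\le\min_iX_i$. For $J=J_{\rm top},J_{\rm top}-1,\dots$, perform the following step twice:
$$a\leftarrow a+2^J\ \text{ if }W(a,J)\ge0,\qquad a\leftarrow a-2^J\ \text{ otherwise}.$$
The estimator $\hat\mu$ is the limit of $a$. For $n=1$, we take $\hat\mu=X_1$.

**Remark 3.1 (computation).** Let $b=2+\log_2(\text{range}/\text{smallest gap})$ for the data. There are $O(nb)$ admissible pairs, so one score costs $O(nb^2\log n)$ operations. Stopping after level $J$ changes the output by at most $2^{J+1}$.

### 3.2 Accuracy of one test

For $8\le h\le n$, let $\Omega_h$ be the event that the following hold at every level $l$ with $N_l\ge h$:

1. Among the indices with $\sigma_i\le2^l$, at least $N_l/4$ have $X_i-\mu\in(-\sigma_i,0]$, and at least $N_l/4$ have $X_i-\mu\in[0,\sigma_i)$.
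2. At most $8K_l$ observations satisfy $|X_i-\mu|\le2^{l+1}$.

The next lemma is proved in Appendix B.

**Lemma 3.1.** *We have $\mathbb P(\Omega_h^c)\le Ce^{-ch}$. Moreover, if $2^J\le|\mu-a|\le4\cdot2^J$, $j\le J$ and $t\ge1+J-j$, then*
$$\mathbb P\Big(\Omega_h\cap\big\{\operatorname{sgn}(\mu-a)\,W(a,J)<c\,\mathcal I_h(j,J)-Ct\big\}\Big)\le Ce^{-t}.$$

### 3.3 Summing over levels

The number of levels has no bound in terms of $n$. A union bound is still possible because information accumulates above $J^*$. Put $h=\kappa L$.

**Lemma 3.2.** *For every $J>J^*$ there is $j\le J^*+1$ with $\mathcal I_h(j,J)\ge\frac34\kappa(L+J-j)$.*

*Proof.* Set $J_1=J$. Given $J_k>J^*$, choose $j_k\le J_k$ that violates (2) at level $J_k$, and set $J_{k+1}=j_k-1$. Stop at the first $p$ with $j_p\le J^*+1$, and let $j=j_p$.

The blocks $[j_k,J_k]$ partition $[j,J]$. Since $L\ge1$,
$$\sum_k\mathcal I_h(j_k,J_k)\ge\kappa\sum_k(L+J_k-j_k)\ge\kappa(L+J-j).$$
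Each $l\ge j$ lies in at most one block, and the $J_k$ are distinct. So the total weight of level $l$ on the left is at most $\frac43\min\{1,4^{J-l}\}$. ∎

*Proof of Proposition 1.1.* At level $J$, at most eight points $a\in2^J\mathbb Z$ satisfy $2^J\le|a-\mu|\le4\cdot2^J$. For each $J>J^*$ and each such point, apply Lemma 3.1 with $j$ from Lemma 3.2 and $t=C_1(L+J-j)$.

If $\kappa$ is large compared with $C_1$, then $c\,\mathcal I_h(j,J)-Ct>0$. Hence $\Omega_h$ holds and all these scores have the correct sign, except with probability
$$Ce^{-c\kappa L}+C\sum_{J>J^*}e^{-C_1(L+J-J^*-1)}.$$
This is at most $e^{-L}$ once $C_1$, and then $\kappa$, are large enough.

On this event $\mu$ lies in the range of the data, so initially $|a-\mu|\le2\cdot2^{J_{\rm top}}$. Suppose a level $J>J^*$ starts with $|a-\mu|\le4\cdot2^J$. Each step either reduces this distance by $2^J$ or leaves it at most $2\cdot2^J$. After two steps, $|a-\mu|\le4\cdot2^{J-1}$.

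Thus level $J'=J^*\wedge J_{\rm top}$ starts with $|a-\mu|\le4\cdot2^{J'}$. The remaining steps have total length $4\cdot2^{J'}$. ∎

## 4 Lower Bounds: Proofs of Propositions 1.2 and 1.3

Let $\Delta=2^J$ and $\Theta_\pm=\pm[\Delta,2\Delta]$. Draw the mean $\theta$ uniformly from $\Theta_+\cup\Theta_-$. An estimate with error less than $\Delta$ reveals the sign of $\theta$, so it suffices to show that this sign is hard to guess.

Let $g=\varphi_{\Delta/\sqrt2}$. For $|\theta|\le2\Delta$ and $\sigma>\Delta$,
$$\varphi_\sigma(x-\theta)\ge\varphi_\sigma(|x|+2\Delta)\ge c\,\frac\Delta\sigma\,g(x).\tag{5}$$
The imprecise observations thus supply a background that does not depend on $\theta$.

### 4.1 Hiding points in a background

**Lemma 4.1.** *Let $\gamma$ be an a.e. positive density and $Q=\gamma^{\otimes(M+B)}$. Let $P$ be the law of a uniform shuffle of $M+B$ independent points, $B$ of which have density $\gamma$ and the rest densities $q_1,\dots,q_M$. Define $P'$ in the same way from $q'_1,\dots,q'_M$. Then*
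$$\int\frac{PP'}Q\le\prod_{i=1}^M\Big(1+\frac1{B+1}\sum_{k=1}^M\int\frac{q_iq'_k}\gamma\Big).$$

*Proof.* For a uniform injection $\pi:[M]\to[M+B]$, we have $(P'/Q)(x)=\mathbb E_\pi\prod_k(q'_k/\gamma)(x_{\pi(k)})$. This function is symmetric, so we may integrate it against the unshuffled version of $P$. The result is
$$\mathbb E_\pi\prod_{k:\pi(k)\le M}\int\frac{q_{\pi(k)}q'_k}\gamma.$$
The pairs $(\pi(k),k)$ with $\pi(k)\le M$ form a partial matching. A given matching with $r$ pairs has probability at most $1/[(M+B)\cdots(M+B-r+1)]\le(B+1)^{-r}$. Every partial matching appears in the expansion of the claimed product. ∎

The next lemma says that narrow bumps are undetectable when their information is below the cost of searching for them. It is proved in Appendix C.1.

**Lemma 4.2.** *Let $L,\beta\ge1$ and $\beta^3\varepsilon\le c$. Suppose $\alpha\sum_{l=j}^JI_l\le\varepsilon(L+J-j)$ for all $j\le J$. Let $\tau_1,\dots,\tau_M\le2^{-L-1}\Delta$ and the integer $B\ge0$ satisfy*
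$$\#\{k:\tau_k\le v\}\le\beta\alpha N(v)\ \text{ for all }v,\qquad B+1\ge\alpha K_J/\beta.\tag{6}$$
*Let $P_\theta$ be the shuffled law of independent points $\mathcal N(\theta,\tau_k^2)$ and $B$ points from $g$, and let $Q=g^{\otimes(M+B)}$. If $\theta,\theta'$ are independent and uniform on the same window $\Theta_\pm$, then*
$$\mathbb E\int\frac{P_\theta P_{\theta'}}Q\le1+C\beta^3\varepsilon.$$

The left side equals $1+\chi^2(\mathbb E_\theta P_\theta\,\|\,Q)$.

If $B$ is Poisson or a sum of independent Bernoulli variables, then
$$\mathbb E\frac1{B+1}=\int_0^1\mathbb Ez^B\,dz\le\int_0^1e^{-(1-z)\mathbb EB}dz\le\frac1{\mathbb EB}.\tag{7}$$

### 4.2 The i.i.d. oracle

*Proof of Proposition 1.2.* Let $\delta=e^{-L}$, and suppose $\mathcal R(G_n,m,\delta)<\Delta$. Let $\mathbf P_\theta$ be the Poisson process with intensity $\alpha\sum_i\varphi_{\sigma_i}(x-\theta)$. It has fewer than $m$ points with probability at most $e^{-\alpha n/8}\le\delta/4$. Hence some test guesses the sign of $\theta$ under $\mathbf P_\theta$ with error at most $5\delta/4$.

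*Step 1: discarding a few components.* If $h>0$, discard all $\sigma_i\le2^k$, where $k$ is the largest level with $N_k<h$. From now on, $N,K,I$ refer to the remaining scales. They satisfy $\alpha\mathcal I_0(j,J)\le\varepsilon(L+J-j)$ for all $j\le J$.

Let $j_0=J-\lceil L\rceil-1$. Call a remaining index *fine* if $\sigma_i\le2^{j_0}$, and *coarse* otherwise. If $N_J>K_J/2$, discard the fine indices as well. Their number is then at most $N_J\le2I_J\le2\varepsilon L/\alpha$. In total, the discarded intensity has mass at most $3\varepsilon L$.

*Step 2: change of measure.* Let $\lambda=\alpha\sum_{\rm coarse}\varphi_{\sigma_i}$. Let $\mathbf P'_\theta$ be the Poisson process with intensity
$$\lambda(|x|+2\Delta)+\alpha\sum_{\rm fine}\varphi_{\sigma_i}(x-\theta).$$
The Kullback–Leibler divergence of a Poisson process with intensity $\lambda_1$ from one with intensity $\lambda_2$ is at most $\int(\lambda_1-\lambda_2)^2/\lambda_2$. Also, with $z=x-\theta$, we have $\lambda(|z|+4\Delta)\le\lambda(|x|+2\Delta)\le\lambda(z)$.

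Treat the discarded, fine and coarse parts as independent processes and then superpose them. Lemma 1.1(a), applied to the coarse scales, gives
$$\mathrm{KL}(\mathbf P'_\theta\|\mathbf P_\theta)\le3\varepsilon L+2\int_0^\infty\frac{(\lambda(y)-\lambda(y+4\Delta))^2}{\lambda(y)}dy\le3\varepsilon L+C\alpha\,\mathcal I_0(j_0,J)\le C\varepsilon L.$$

*Step 3: every test errs with probability at least $0.45$ under $\mathbf P'$.* If the fine indices were discarded, then $\mathbf P'_\theta$ does not depend on $\theta$, and the claim is immediate.

Otherwise $K_J-N_J\ge K_J/2$, and (5) gives $\lambda(|x|+2\Delta)\ge c\alpha K_J\,g(x)$. So $\mathbf P'_\theta$ is the superposition of the fine points, $B\sim\mathrm{Poisson}(c\alpha K_J)$ points from $g$, and an independent remainder that is free of $\theta$.

Condition on $B$ and on the scales $\tau_k$ of the fine points. For a unit-rate Poisson process $\Pi$, the ratio $\Pi(t)/t$ is a reverse martingale, so $\mathbb P(\sup_t\Pi(t)/t>\beta)\le1/\beta$. Together with (7) and Markov's inequality, this shows that (6) holds with probability at least $0.98$ for a large universal $\beta$.

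When (6) holds and $\varepsilon$ is small, Lemma 4.2 puts the mixtures over $\Theta_+$ and over $\Theta_-$ within total variation $0.01$ of the same law. The error is therefore at least $0.98\cdot0.49>0.45$.

*Step 4: conclusion.* By data processing, the binary divergence satisfies $\mathrm{kl}(0.45\,\|\,\frac54e^{-L})\le C\varepsilon L$. The left side is at least $cL$ for all $L\ge\log4$. This is a contradiction for small $\varepsilon$. ∎

### 4.3 The compound oracle

In the compound model the number of observations of each scale is fixed, so the change of measure above is not available. We instead divide the observations into groups, one for each range of scales, and hide the informative points of each group in its own background. Lemma 4.1 applies to each group because it permits fixed counts. Appendix C.2 gives the proof.

## 5 Conclusion and Open Problems

For heteroskedastic Gaussian mean estimation, ignorance of $G_n$ costs at most a constant factor in the sample size. The logarithm in Theorem 1.2 is the cost of locating a narrow bump, and the oracle pays it too. Three questions remain.

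**The profile MLE.** Our upper bounds concern $\hat\mu$. We do not know whether a suitable version of the estimator in [HSS26] also satisfies Theorem 1.1.

**Constants.** We have not optimized the constant in Theorem 1.1, and we do not know whether $cn$ can be replaced by $(1-o(1))n$.

**The compound oracle at high confidence.** Theorem 1.3 evaluates this oracle at a fixed failure probability. We do not characterize its error as $\delta\to0$.

## A Proofs of Theorems 1.1 and 1.3

By (2) and (4), the level $J=J^*+3$ satisfies
$$\mathcal I_{\kappa L}(j,J)\le64\kappa(L+J-j)\quad\text{for all }j\le J.\tag{8}$$

**Theorem 1.1.** Take $L=\log(1/\delta)$, $h=\kappa L$, $\alpha=\varepsilon/(64\kappa)$ and $c=\alpha/16$. Then $L\le cn$ implies $n\ge\kappa L$ and $\alpha\ge16L/n$. By (8) and Proposition 1.2, $\mathcal R(G_n,\lfloor cn\rfloor,\delta)\ge8\cdot2^{J^*}$. Proposition 1.1 completes the proof. ∎

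**Theorem 1.3(a).** Suppose $nH^2(f_{0,G_n},f_{D,G_n})\le c_0$, and choose $J$ with $2^{J+1}\le D<2^{J+2}$. Lemma 1.1(b) and (4) give $\mathcal I_0(j,J+2)\le Cc_0(1+J+2-j)$ for all $j\le J+2$. For small $c_0$, Proposition 1.3 yields $\mathcal R_{\rm perm}(\sigma)\ge2^{J+2}>D$. ∎

**Theorem 1.3(b).** Take $L=ck\ge1$ with $c\le1/\kappa$. Every nonzero $N_l$ is at least $k\ge\kappa L$. Hence $\mathcal I_{\kappa L}=k\,\mathcal I_0^\tau$, where $\mathcal I_0^\tau$ is computed from $\tau$. By (8), $\mathcal I_0^\tau(j,J)\le64\kappa c\,(1+J-j)$ at $J=J^*+3$. For small $c$, Proposition 1.3 gives $\mathcal R_{\rm perm}(\tau)\ge8\cdot2^{J^*}$, and Proposition 1.1 applies. ∎

## B Proof of Lemma 3.1

### B.1 The event $\Omega_h$

Sort the scales. Each of the two events in item 1 has probability greater than $0.34$ for each index. Hoeffding's inequality for the first $k$ indices, summed over integers $k\ge h$, bounds the failure probability of item 1 by $Ce^{-ch}$.

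For item 2, note that
$$\sum_i\mathbb P(|X_i-\mu|\le2u)\le2K(u).\tag{9}$$
For each integer $k\in[h,n)$, choose $u_k$ with $K(u_k)=k$. By the Chernoff bound, more than $4k$ observations lie within $2u_k$ of $\mu$ with probability at most $e^{-2k/3}$. Sum over $k$ and, for a given $l$, use $k=\lceil K_l\rceil$. If $\lceil K_l\rceil=n$, item 2 is trivial.

For the rest of this appendix we may assume, by reflection, that $D:=\mu-a\in[2^J,2^{J+2}]$.

### B.2 Fine scales

Fix $\theta$ and $j'<J$. Let $\mathcal F_l$ record which observations lie in $A_{l'}(\theta)$ for every $l'\ge l$. The right half of $A_l(\theta)$ is $A_{l-1}(\theta)$.

Given $\mathcal F_l$, the variable $d_l(\theta)$ is a sum of $k_l(\theta)$ independent signs. Let $\Gamma_l$ be its conditional mean, and let $\xi_l=(d_l(\theta)-\Gamma_l)/\sqrt{k_l(\theta)}$. Then $\xi_l$ is $\mathcal F_{l-1}$-measurable and conditionally $1$-sub-Gaussian, so $\mathbb E[e^{\xi_l^2/4}\mid\mathcal F_l]\le\sqrt2$. Iterating, with $r=J-j'$,
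$$\mathbb P\Big(\sum_{l=j'}^{J-1}\xi_l^2>8r+4t\Big)\le2^{r/2}e^{-2r-t}.\tag{10}$$

*The wrong side.* The statistic $F^-$ uses reflected data, and all its intervals lie to the right of the reflected mean. The densities decrease there, so $\Gamma_l\le0$ and $d_l(\theta)_+^2/k_l(\theta)\le\xi_l^2$. There are at most $2^{r+5}$ grid points $\theta$ at depth $r$. Since $2^{3/2}e^{-2}<1$, a union bound in (10) gives
$$\mathbb P(F^->4t)\le Ce^{-t}.\tag{11}$$

*The correct side.* Let $j'$ be the least level in $[j,J-1]$ with $N_{j'}\ge h$. If there is none, (12) below is trivial. Otherwise choose $\theta\in2^{j'-2}\mathbb Z$ with $0\le\theta-\mu<2^{j'-2}$.

For $l\ge j'$ and $x$ in the right half of $A_l(\theta)$,
$$\frac{\varphi_\sigma(x-2^l-\mu)}{\varphi_\sigma(x-\mu)}=\exp\Big(-\frac{2^l(2^l-2(x-\mu))}{2\sigma^2}\Big)\le\exp\Big(-\frac{4^l}{4\sigma^2}\Big).$$
So every sign in $d_l(\theta)$ has nonnegative conditional mean, and this mean is at least $\tanh(1/8)$ when $\sigma_i\le2^l$. Moreover,
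$$(\mu-2^l,\mu]\subset A_l(\theta)\subset[\mu-2^{l+1},\mu+2^{l+1}].$$
On $\Omega_h$ it follows that $\Gamma_l\ge cN_l$, that $k_l(\theta)\le8K_l$, and that $(j',\theta)$ is admissible.

Now use $(b+\xi)_+^2\ge b^2/2-\xi^2$ for $b\ge0$, together with (10) and $J-j'\le t$. On $\Omega_h$, outside an event of probability $e^{-t}$,
$$F^+\ge c\sum_{l=j}^{J-1}I_l\mathbf 1\{N_l\ge h\}-Ct.\tag{12}$$

### B.3 Coarse scales

For $l\ge J+5$, let $w_{il}=\min\{1,4^l/\sigma_i^2\}$ and $\nu_l=\#\{i:\sigma_i\in S_l\}$. Let $\eta_{il}$ be the probability that $R_i$ is in the inner half of $S_l$ minus the probability that it is in the outer half, both conditional on $R_i\in S_l$.

**Lemma B.1.** *Suppose $2^J\le\mu-a\le2^{J+2}$.*

*(a) $cw_{il}\le\eta_{il}\le Cw_{il}$.*

*(b) Given that $R_i$ lies in a specified half of $S_l$, the mean of $\operatorname{sgn}(X_i-a)$ is at least $c\,2^{J-l}w_{il}$.*

*(c) If $\sigma_i\in S_l$, then $w_{il}=1$ and $\mathbb P(R_i\in S_l)\ge c$. Also $\sum_i\mathbb P(R_i\in S_l)\le2K_l$.*

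*(d) $\mathcal I_0(J,J)\le C\sum_{l\ge J+5}4^{J-l}\nu_l^2/K_l$.*

*Proof.* The density of $R_i$ is $p_i(x)=\varphi_{\sigma_i}(x-D)+\varphi_{\sigma_i}(x+D)$.

(a) Let $b$ be half the length of $S_l$, so that $b\ge4D$ and $b\asymp2^l$. For $x$ in the inner half, replacing $x$ by $x+b$ multiplies the two terms of $p_i$ by $\exp(-b(2x+b\mp2D)/2\sigma_i^2)$. Since $b(2x+b\mp2D)\asymp4^l$, the claim follows.

(b) Given $R_i=x$, the sign has mean $\tanh(Dx/\sigma_i^2)$. For $x\ge2^{l-6}$, this is at least $c\,2^{J-l}w_{il}$. That covers every half-shell except the inner half of $S_{J+5}$. There, $p_i(x)\le2p_i(x+2^{J-1})$ for $x\le2^{J-1}$. So $R_i\ge2^{J-1}=2^{l-6}$ with conditional probability at least $1/3$.

(c) For $l=J+5$, we have $R_i\in S_l$ whenever $|X_i-\mu|\le\frac78\sigma_i$. For $l>J+5$, it suffices that $(X_i-\mu)/\sigma_i$ lie in a certain subinterval of $[0,2]$ of length at least $1/2$. The last claim follows from (9).

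(d) For $l\ge J+5$, monotonicity of $K$ gives
$$2^{J-l}\sqrt{I_l}\le\sum_{l'=J+5}^l2^{l'-l}\cdot\frac{2^{J-l'}\nu_{l'}}{\sqrt{K_{l'}}}.$$
Apply Young's convolution inequality. For $J\le l<J+5$, use $I_l\le32I_{J+5}$. ∎

Put $\bar\Gamma_l=\sum_{i:R_i\in S_l}\eta_{il}$, $y_l=2^{J-l}\bar\Gamma_l/\sqrt{\bar k_l}$ and $t_l=t+l-J$. Each of the following three estimates fails with probability at most $Ce^{-t}$.

*The weights are accurate.* Given the shell memberships, Hoeffding's inequality gives $|\bar d_l-\bar\Gamma_l|\le\sqrt{2\bar k_lt_l}$ for all $l$. Hence
$$\|x-y\|_2^2\le2\sum_l4^{J-l}t_l\le Ct.$$

*The signal is large.* At all levels with $\nu_l\ge Ct_l$, parts (a) and (c) and the Chernoff bound give $\bar\Gamma_l\ge c\nu_l$ and $\bar k_l\le4K_l$. At the other levels, $\nu_l^2/K_l\le\nu_l\le Ct_l$. By (d),
$$\|y\|_2^2\ge c\,\mathcal I_0(J,J)-Ct.$$

*The signs concentrate.* Condition on the half-shell containing each $R_i$. This fixes $x$ and $y$. If $x\neq0$, then $T$ is a linear combination of independent signs whose coefficient vector has unit norm. By (a) and (b), its mean is at least
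$$c\,\frac{\langle x,y\rangle}{\|x\|_2}\ge c\,(\|y\|_2-2\|x-y\|_2).$$
Hoeffding's inequality gives $T\ge c(\|y\|_2-2\|x-y\|_2)-\sqrt{2t}$. This also holds when $x=0$, since then $T=0$.

Together these estimates give $T\ge c\sqrt{\mathcal I_0(J,J)}-C\sqrt t$, and so $T|T|\ge c\,\mathcal I_0(J,J)-Ct$. Combining this with (11) and (12) proves Lemma 3.1. ∎

## C Remaining Proofs for Section 4

### C.1 Proof of Lemma 4.2

Let $u=|\theta-\theta'|\le\Delta$. We have $1/g(x)\le C\Delta e^{2(x-\theta)^2/\Delta^2}$. For $\tau\le\Delta/4$, we also have $\varphi_\tau(z)e^{2z^2/\Delta^2}\le\sqrt2\,\varphi_{\sqrt2\tau}(z)$. Therefore
$$\int\frac{\varphi_{\tau_i}(x-\theta)\varphi_{\tau_k}(x-\theta')}{g(x)}dx\le C\Delta\,\varphi_{\sqrt{2\tau_i^2+\tau_k^2}}(u)\le C\Delta\min\Big\{\frac1{\tau_i\vee\tau_k\vee u},\ \frac{(\tau_i\vee\tau_k)^2}{u^3}\Big\}.\tag{13}$$
Let $\Lambda$ be the logarithm of the product in Lemma 4.1. We bound it in two ways.

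*First bound.* By (6), every nonincreasing $\phi\ge0$ satisfies $\sum_k\phi(\tau_k)\le\beta\alpha\sum_{\sigma_k\le\Delta}\phi(\sigma_k)$. For $v\le\Delta$, (3) gives
$$\log\Big(1+\frac\Delta{K_J}\sum_{\sigma_k\le\Delta}\frac1{\sigma_k\vee v}\Big)=\log\Big(\frac{K(v)/v}{K_J/\Delta}+\frac{N_J}{K_J}\Big)\le\ell(v):=\frac{N_J}{K_J}+\int_v^\Delta\frac{N(w)}{K(w)}\frac{dw}w.$$
Use the first term in the minimum in (13), and the inequality $\log(1+bz)\le b\log(1+z)$ for $b\ge1$. This yields
$$\Lambda\le C\beta^2\sum_i\ell(\tau_i\vee u)\le C\beta^3\alpha\sum_{\sigma_i\le\Delta}\ell(\sigma_i\vee u)=C\beta^3\alpha\Big(I_J+\int_u^\Delta I(w)\frac{dw}w\Big).$$
By hypothesis, the right side is at most $C\beta^3\varepsilon(L+\log(\Delta/u))$. For $u\le2^{-L/2}\Delta$, this is at most $C\beta^3\varepsilon\log(\Delta/u)$.

*Second bound.* For $u>2^{-L/2}\Delta$, the right side of (13) is at most $C2^{-L/2}$. Since $M^2/(B+1)\le\beta^3\alpha I_J\le\beta^3\varepsilon L$, we get $\Lambda\le C\beta^3\varepsilon L2^{-L/2}\le C\beta^3\varepsilon$.

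In both cases $\Lambda\le b\log(e\Delta/u)$, where $b=C\beta^3\varepsilon\le1/2$. The density of $u/\Delta$ is at most $2$. Hence
$$\mathbb Ee^\Lambda\le1+2\int_0^1\big((e/v)^b-1\big)dv\le1+Cb.\qquad∎$$

### C.2 Proof of Proposition 1.3

Order the scales uniformly at random, and draw $\theta$ as in Section 4. We show that every test of the sign of $\theta$ errs with probability at least $0.45$.

Call an index *fine* if $\sigma_i\le\Delta/4$. For $t\ge0$, let $v_t=2^{t/8}\Delta/4$. Class $t$ consists of the $n_t$ indices with $\sigma_i\in(v_t,v_{t+1}]$. Note that $v_{t+1}<1.1v_t$.

**Signal and background.** For $i$ in class $t$, write
$$\varphi_{\sigma_i}(x-\theta)=\varphi_{\sigma_i}(|x|+2\Delta)+p_i\,q_i^\theta(x).$$
Here $q_i^\theta$ is a density, and $p_i=\mathbb P(|\mathcal N(0,\sigma_i^2)|\le2\Delta)\asymp\Delta/v_t$ does not depend on $\theta$.

With $z=x-\theta$,
$$p_iq_i^\theta(x)\le\varphi_{\sigma_i}(z)-\varphi_{\sigma_i}(|z|+4\Delta)\le\frac{4\Delta(|z|+2\Delta)}{\sigma_i^2}\,\varphi_{\sigma_i}(z).$$
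Since $|\theta|\le8v_t$ and $2\sigma_i^2\le2.42\,v_t^2$, it follows that $q_i^\theta(x)\le Cv_t^{-1}e^{-x^2/(3v_t^2)}$.

Let $\psi(y)=\min\{|y|,1/|y|\}^{1/2}$, and let $g_t$ be the density proportional to $\psi(x/v_t)e^{-0.6x^2/v_t^2}$. Because $2/3>0.6$ and $1/\psi$ is integrable near $0$,
$$\int\frac{q_i^\theta q_k^{\theta'}}{g_t}\le C\quad\text{for }i,k\text{ in class }t.\tag{14}$$

If $\sigma_k>v_t$, then $\varphi_{\sigma_k}(|x|+2\Delta)\ge c\,\sigma_k^{-1}e^{-0.6x^2/v_t^2}$. Also $\sum_t\psi(x/v_t)\le C$. Together with (5), this gives, for every $k$ that is not fine,
$$\varphi_{\sigma_k}(|x|+2\Delta)\ge c\sum_{t:\,v_t<\sigma_k}\frac{v_t}{\sigma_k}g_t(x)+c\,\frac\Delta{\sigma_k}\,g(x)\,\mathbf 1\{\sigma_k>\Delta\}.$$

**Groups.** Each observation that is not fine can therefore be generated by first drawing its role, independently of $\theta$ and of the other observations. There are four kinds of role:

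- a signal with density $q_i^\theta$, in the group of its own class;
- a background point with density $g_t$, in group $t$;
- a background point with density $g$, in the fine group;
- a leftover point, whose law is free of $\theta$.

The fine observations also belong to the fine group. Reveal all roles, the leftover points, and a uniform shuffle of each group. The original experiment can be simulated from this one. Given $\theta$ and the roles, the groups are independent.

Let $M_t$ and $B_t$ count the signals and the background points in group $t$. Let $B$ count the background points in the fine group.

**The fine group.** We have $N_J/K_J\le I_J\le\varepsilon$, so $\mathbb EB=c(K_J-N_J)\ge cK_J/2$. By (7), condition (6) holds with $\alpha=1$ and a large universal $\beta$, with probability at least $0.99$. Lemma 4.2 then applies with $L=1$.

**The other groups.** We have $\mathbb EM_t\le Cn_t\Delta/v_t$ and $\mathbb EB_t\ge c(K(v_{t+1})-N(v_t))$. Hence, for a nonempty class,
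$$\frac{n_t}{\mathbb EB_t}\le C\,\frac{N(v_{t+1})}{K(v_{t+1})}.$$
Conditioning on one or two indices being signals lowers the mean of $B_t$ by at most $2$. So (7) bounds the conditional mean of $1/(B_t+1)$ by $3/\mathbb EB_t$. It follows that
$$\mathbb E\frac{M_t^2}{B_t+1}\le3\,\frac{(\mathbb EM_t)^2+\mathbb EM_t}{\mathbb EB_t}\le C\frac{\Delta^2}{v_t^2}I(v_{t+1})+C\frac\Delta{v_t}\min\{1,I(v_{t+1})\}.$$
The first terms sum over $t$ to at most $C\,\mathcal I_0(J-2,J)\le C\varepsilon$. In particular, $I(v_{t+1})\le C\varepsilon v_t^2/\Delta^2$. The second terms therefore sum to at most $C\sum_t\min\{\Delta/v_t,\ \varepsilon v_t/\Delta\}\le C\sqrt\varepsilon$. By Markov's inequality, $\sum_tM_t^2/(B_t+1)\le C\sqrt\varepsilon$ with probability at least $0.99$.

**Conclusion.** Fix roles for which both events hold. Let $Q$ be the law under which every group consists only of i.i.d. points from its background density. By Lemmas 4.1 and 4.2 and by (14), the mixture $P_\pm$ over either window satisfies
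$$1+\chi^2(P_\pm\|Q)\le\exp\Big(C\sum_t\frac{M_t^2}{B_t+1}\Big)(1+C\varepsilon)\le1+C\sqrt\varepsilon.$$
For small $\varepsilon$, this gives $\mathrm{TV}(P_+,P_-)\le0.02$. Every test thus errs with probability at least $0.98\cdot0.49>0.45$. ∎

## D Bounding the Modulus of Continuity

### D.1 Proof of Lemma 1.1

(a) Let $\Delta=2^J$. The integrand of $nH^2=\int(\sqrt{\lambda(y)}-\sqrt{\lambda(y+\Delta)})^2dy$ is symmetric about $-\Delta/2$. For $y\in[-\Delta/2,0]$, it is at most its value at $|y|$. This proves the first inequality.

For the second, let $\lambda_l$ be the sum of $\varphi_{\sigma_i}$ over $\sigma_i\in(2^{l-1},2^l]$, and let $\lambda_{\ge l}=\sum_{k\ge l}\lambda_k$. For $y\ge0$,
$$0\le\lambda_l(y)-\lambda_l(y+\Delta)\le C\min\{1,2^{J-l}\}(1+y/2^l)\,\lambda_l(y).$$
Since $\lambda_l(y)\le\lambda_l(0)e^{-y^2/(2\cdot4^l)}$ and $\lambda_{\ge l+1}(y)\ge\lambda_{\ge l+1}(0)e^{-y^2/(2\cdot4^l)}$,
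$$\frac{\lambda_l(y)}{\lambda(y)}\le\frac{\lambda_l(0)}{\lambda_{\ge l}(0)}\le\frac{2(N_l-N_{l-1})}{K_l-N_{l-1}}\le\frac{2N_l}{K_l}.$$
Let $\psi(y)=\min\{|y|,1/|y|\}^{1/2}$ as before, so that $\sum_l\psi(y/2^l)\le C$. By Cauchy–Schwarz,
$$\frac{(\lambda(y)-\lambda(y+\Delta))^2}{\lambda(y)}\le C\sum_l\min\{1,4^{J-l}\}\frac{N_l}{K_l}\cdot\frac{(1+y/2^l)^2}{\psi(y/2^l)}\lambda_l(y).$$
The last factor integrates to at most $C(N_l-N_{l-1})$.

(b) Center the two mixtures at $\pm D/2$, and let $\Lambda_\pm$ be $n$ times the corresponding laws. For any family of disjoint sets $E$,
$$nH^2\ge\frac12\sum_E\frac{(\Lambda_+(E)-\Lambda_-(E))^2}{\Lambda_+(E)+\Lambda_-(E)}.$$
On $[0,\infty)$, each component centered at $D/2$ dominates its counterpart.

For $l\le J$, use the single set $E=[D/2-2^l,D/2+2^l]\subset[0,\infty)$. The difference is at least $(0.68-0.16)N_l$, and the denominator is at most $2K_l$. This gives $nH^2\ge cI_l$.

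Next use the sets $E=S_l$ for $l\ge J+5$, and apply Lemma B.1 with $a=0$ and $\mu=D/2$. By (b) and (c) of that lemma, the differences are at least $c\,2^{J-l}\nu_l$ and the denominators are at most $2K_l$. Part (d) then gives $nH^2\ge c\,\mathcal I_0(J,J)$. ∎

### D.2 Proof of Theorem 1.2(a)

Let $L=\log(1/\delta)$. If $n<\kappa L$, the modulus in the statement is infinite for large $C$. Otherwise let $J=J^*$. By Proposition 1.1, it suffices to show that $nH^2(f_{0,G_n},f_{2^{J+3},G_n})\le C(L+\log n)$.

Let $j$ be the least level $l\le J$ with $N_l\ge4\kappa L$, or $j=J$ if there is none. In the sum in Lemma 1.1(a), the levels with $N_l<4\kappa L$ contribute at most $4\kappa L$ by telescoping. The other levels contribute at most $64\,\mathcal I_{\kappa L}(j,J)\le64\kappa(L+J-j)$.

It remains to bound $J-j$. Each $l\in(j,J]$ is of one of two kinds.

- If $N_l\le K_l/2$, then $K_l\ge\frac43K_{l-1}$ by (3). Since $1\le K_j\le K_J\le n$, there are at most $\log_{4/3}n$ such levels.
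- If $N_l>K_l/2$, then $I_l\ge N_l/2\ge2\kappa$.

So (2) gives $2\kappa(J-j-\log_{4/3}n)\le\kappa(L+J-j)$, that is, $J-j\le L+2\log_{4/3}n$. ∎

### D.3 Proof of Theorem 1.2(b)

Suppose $k\le n/2$ scales equal $1$ and the others equal $s>1$. Then $I_l=0$ for $l<0$, $I_l\le2k^2s/(n2^l)$ for $1\le2^l<s$, and $I_l=n$ for $2^l\ge s$. Hence
$$\mathcal I_0(j,J)\le C\frac{n4^J}{s^2}+C\frac{k^2s}n\min\{4^J,2^{-j_+}\}.\tag{15}$$
We also use the following inequality, valid for $L\ge1$, $J\ge0$ and $j\le J$:
$$2^{-j_+}(L+J)\le L+J-j.\tag{16}$$

Fix a small $c_1>0$. Take $k=\lceil n^{1/8}\rceil$ and $s=c_1n\log n/k^2$, and let $J$ be the largest integer with $2^J\le c_1s/\sqrt n$. For large $n$ we have $2^J\ge n^{1/4}$, so $k^2s/n=c_1\log n\le Cc_1J$. By (15) and (16), $\mathcal I_0(j,J)\le Cc_1(1+J-j)$.

Proposition 1.3 now gives $\mathcal R_{\rm perm}(\sigma)\ge n^{1/4}$. Proposition 1.2, with $\alpha=2$ and $h=0$, gives $\mathcal R(G_n,n,1/4)\ge n^{1/4}$.

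On the other hand, $I(1)\ge k^2/(k+n/s)\ge\frac12c_1\log n$ for large $n$. By Lemma 1.1(b), $nH^2(f_{0,G_n},f_{D,G_n})>c\log n$ for every $D\ge2$. ∎

## E The Subset-of-Signals Problem: Proof of Theorem 1.4

### E.1 Upper bound

Let $J=J^*$ and $\Delta=2^J$. By Proposition 1.1, it suffices to show $\Delta\le C\rho$. Levels with $N_l<\kappa L$ have $I_l<\kappa L$, so (2) implies $\mathcal I_0(J,J)\le3\kappa L$.

We first bound $K_J$. Let $q\ge J$ be the first level with $N_q>K_q/2$. By (3), $K_{l-1}\le\frac34K_l$ for $J<l<q$, so $\sum_{l=J}^qK_l\le5n$. Iterating the first inequality in (3) and applying Cauchy–Schwarz,
$$K_J\le2^{J-q}K_q+\sum_{l=J+1}^q2^{J-l}N_l\le3\sum_{l=J}^q2^{J-l}\sqrt{I_lK_l}\le C\sqrt{nL}.\tag{17}$$

**Case I: $J\le0$.** We have $K(1)\le K_J/\Delta$, $I(1)\ge m^2/K(1)$ and $\Delta^2I(1)\le3\kappa L$. With (17), these give $\Delta^3\le C\zeta$. Since also $\Delta\le1$, we obtain $\Delta\le C\rho$.

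**Case II: $J>0$.** For $l\ge0$ we have $N_l\ge m\ge\kappa L$, so (2) gives $\sum_{l=0}^JI_l\le\kappa(L+J)$. By (3),
$$m\log\frac{\Delta K(1)}{K_J}\le\int_1^\Delta I(w)\frac{dw}w\le2\kappa(L+J).$$
The left side is at least $m(J\log2-\log n)$. Since $m\ge C(L+\log n)$ with $C$ large, this forces $J\le2\log n+2$. The right side is then at most $m$, so $K(1)\le eK_J/\Delta$.

Consequently $m^2\Delta/(eK_J)\le I(1)\le\kappa(L+J)$. By (17), $2^J\le C\zeta(1+J/L)$. This implies $J\le C(1+(\log\zeta)_+)$, and substituting back gives $\Delta\le C\rho$.

### E.2 Lower bound

The instance $\sigma_i\equiv1$ gives the classical two-point bound $\mathcal R_{\rm SoS}\ge c\sqrt{L/n}$. This suffices when $m>n/4$, so assume $m\le n/4$.

For small constants $c_1,c_2>0$, choose
$$\Delta=2^J\in(c_1\rho/2,\ c_1\rho],\qquad s=c_2^{-1}\Delta\sqrt{n/L}.$$
If $s\le1$, the classical bound again suffices. Otherwise take $2m$ scales equal to $1$ and the rest equal to $s$. By (15),
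$$\mathcal I_0(j,J)\le Cc_2^2L+\frac C{c_2}\cdot\frac{L\Delta}\zeta\min\{\Delta^2,2^{-j_+}\}.$$
If $\zeta\le1$, then $\Delta^3/\zeta\le c_1^3$. If $\zeta>1$, then
$$L\Delta/\zeta\le c_1(L+\log\zeta)\le c_1\big(L+J_++\log(2/c_1)\big).$$
Using (16) when $J>0$, we obtain in all cases
$$\mathcal I_0(j,J)\le C\big(c_2^2+c_2^{-1}c_1\log(2/c_1)\big)(L+J-j).$$
Choose $c_2$ small and then $c_1$ small. Apply Proposition 1.2 with $\alpha=2$, $h=0$, and $\log\frac1{2\delta}\ge\frac23L$ in place of $L$. It gives $\mathcal R(G_n,n,2\delta)\ge\Delta$.

Finally, among $n$ i.i.d. draws from $G_n$, fewer than $m$ equal $1$ with probability at most $e^{-m/4}\le\delta$. An estimator for the subset-of-signals class with failure probability $\delta$ is therefore also an estimator for this i.i.d. problem with failure probability $2\delta$. Hence $\mathcal R_{\rm SoS}(n,m,\delta)\ge\Delta\ge c\rho$. ∎
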